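# The C\*-envelope commutes with reduced crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $C^*_e(A\rtimes_r G)\cong C^*_e(A)\rtimes_r G$ for every action of a locally compact group $G$ on an operator algebra $A$. This solves the reduced form of the C\*-envelope problem of Katsoulis and Ramsey. The same holds for ternary envelopes of operator spaces. We deduce that every reduced coaction of a locally compact group on an operator algebra extends to the C\*-envelope. We also show that the C\*-envelope commutes with all full crossed products by $G$ exactly when $G$ is amenable.

## 1. Introduction

Let a locally compact group $G$ act on a possibly non-selfadjoint operator algebra $A$. The action extends to the C\*-envelope $C^*_e(A)$, and there is a canonical surjection

$$C^*_e(A)\rtimes_r G\longrightarrow C^*_e(A\rtimes_r G). \tag{1}$$

Whether the C\*-envelope commutes with crossed products is a motivating question of the memoir of Katsoulis and Ramsey [KR1]. For generalized gauge actions on tensor algebras, injectivity of (1) is the reduced Hao–Ng isomorphism. Katsoulis [K2, §3] notes that the lack of a general theorem about (1) is the only reason his Hao–Ng theorem for product systems requires the acting group to be abelian.

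### Previous results

The map (1) was known to be injective in the following cases.

* $G$ is abelian and $A$ is approximately unital [KR1, Theorem 3.23].
* $G$ is discrete. This is due to Katsoulis [K1] for approximately unital $A$, and to Kakariadis and Paraskevas [KP] in general. Harris and Kim [HK] treated operator systems.
* $A$ is approximately unital and hyperrigid [KR2, Theorem 3.6].
* $A$ is approximately unital and $C^*_e(A)$ has a faithful covariant representation with the unique extension property. This is condition (S) of Dor-On and Thompson [DT1].
* The action is a generalized gauge action on a tensor algebra. For C\*-correspondences see Dor-On and Thompson [DT1] and Mukohara and Suzuki [MS]. For product systems see Paraskevas [P].

An earlier version of [DT1] asserted the result without condition (S), but the proof had a gap. The current version leaves the question open, and [P, §1.3] records that no proof is known.

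For coactions, Brix, Bruce and Dor-On [BBD] proved that normal coactions of discrete groups extend to the C\*-envelope when $A$ has a selfadjoint contractive approximate identity. For full crossed products, the analogue of (1) fails for every non-amenable discrete group [HK], and it can fail for tensor algebras [DT2, MS].

### New results

All groups are locally compact Hausdorff, and all actions are point-norm continuous. We make no separability or countability assumptions.

**Theorem A.** *Let $G$ act by completely isometric automorphisms on an operator algebra $A$, with or without an approximate identity. Then (1) is an isomorphism:*
$$C^*_e(A\rtimes_r G)\cong C^*_e(A)\rtimes_r G.$$
*Likewise, if $G$ acts by complete isometries on an operator space $X$, then the ternary envelopes satisfy $T(X\rtimes_r G)\cong T(X)\rtimes_r G$ canonically.*

**Theorem B.** *Every reduced coaction $\delta$ of $G$ on an operator algebra $A$ extends to a reduced coaction $\delta_e$ on $C^*_e(A)$, and canonically*
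$$C^*_e(A\rtimes_\delta G)\cong C^*_e(A)\rtimes_{\delta_e}G.$$

For example, the Cuntz–Pimsner algebra of a C\*-correspondence is the C\*-envelope of its tensor algebra [KK]. So every reduced coaction on the tensor algebra extends to the Cuntz–Pimsner algebra.

**Theorem C.** *The group $G$ is amenable if and only if, for every action of $G$ on an approximately unital operator algebra $A$, the identity map on $C_c(G,A)$ extends to an isomorphism $C^*_e(A\rtimes G)\cong C^*_e(A)\rtimes G$ for the full crossed products.*

### The method

The natural approach starts from a representation $\rho$ with the unique extension property and tries to show that the induced regular representation has it too. But the regular representation is a direct integral of translates of $\rho$, and the unique extension property does not pass to direct integrals [BD]. Our proof avoids this step. It neither uses nor decides condition (S).

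We start from $\rho$ and alternately induce and dilate, $N$ times. By Pythagoras' theorem, the total defect of the $N$ dilations on a test vector is bounded independently of $N$. Hence one of the dilations is almost trivial.

To use this, we need a test function on $G^N$ with two competing properties. All products of consecutive variables must stay near the identity, so that we never move far from $\rho$. Yet each variable, with the others held fixed, must range over a set of measure much larger than $1/N$. We construct such a function from the Gleason–Yamabe theorem and a dyadic decomposition. The dyadic idea comes from the binary tree mechanism in differential privacy [DNPR, CSS].

## 2. Preliminaries

We write $[\,\cdot\,]$ for closed linear span and $\otimes$ for the spatial tensor product. Integrals over $G$ use left Haar measure, and $|E|$ is the measure of $E$. The modular function is $\Delta$, and $f^*(g)=\Delta(g)^{-1}\overline{f(g^{-1})}$.

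**Envelopes.** An operator algebra is a norm-closed subalgebra of a C\*-algebra. Suppose a subspace $X$ generates a C\*-algebra $B$. An ideal $J\subseteq B$ is a *boundary ideal* for $X$ if $B\to B/J$ is completely isometric on $X$. If $X=A$ is an operator algebra, the kernel of the canonical map $B\to C^*_e(A)$ is the largest boundary ideal [BL, §4.3].

If $1\in X$, a unital representation $\rho$ of $B$ has the *unique extension property* (UEP) if it is the only unital completely positive map on $B$ extending $\rho|_X$.

We use three standard theorems.

**(F1)** (Dritschel–McCullough [DM]; see also [A].) If $1\in X$ and $X$ generates $B$, then $B$ has a unital representation that has the UEP and is completely isometric on $X$.

**(F2)** (Haagerup, Paulsen, Wittstock; see [BL, §1.2].) A completely contractive map from a subspace of a C\*-algebra into $B(H)$ has the form $x\mapsto W^*\Theta(x)V$. Here $\Theta$ is a nondegenerate representation of the C\*-algebra and $V,W$ are contractions.

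**(F3)** (Gleason–Yamabe; see [T].) For every open neighbourhood $U$ of $e$ in $G$, there are an open subgroup $G'$ and a compact normal subgroup $K$ of $G'$ such that $K\subseteq U$ and $G'/K$ is a Lie group.

**Crossed products.** Let $\alpha$ be an action of $G$ on a C\*-algebra $B$, and let $\sigma$ be a representation of $B$ on $H$. On $L^2(G,H)=H\otimes L^2(G)$ put
$$(\tilde\sigma(b)\zeta)(s)=\sigma(\alpha_s^{-1}(b))\zeta(s),\qquad (\lambda_g\zeta)(s)=\zeta(g^{-1}s).$$
Then $\operatorname{Ind}\sigma=\tilde\sigma\rtimes\lambda$ is a representation of $B\rtimes_rG$. It is faithful if $\sigma$ is.

For a closed invariant subspace $X\subseteq B$, let $X\rtimes_rG$ be the closure of $C_c(G,X)$ in $B\rtimes_rG$. Its matrix norms depend only on the operator space $X$ and the action on it. Indeed, let $e_1,\dots,e_p\in C_c(G)$ be orthonormal and let $x\in C_c(G,X)$. The compression of $\operatorname{Ind}\sigma(x)$ to $H\otimes\operatorname{span}\{e_i\}$ is obtained by applying $\sigma$ to the matrix with entries
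$$\iint \overline{e_i(s)}\,e_j(g^{-1}s)\,\alpha_s^{-1}(x(g))\,dg\,ds\in X.$$

We have $X\rtimes_rG=[X\,C^*_r(G)]=[C^*_r(G)\,X]$. Therefore
$$(X\rtimes_rG)^*=X^*\rtimes_rG,\qquad [(X\rtimes_rG)(Y\rtimes_rG)]=[XY]\rtimes_rG. \tag{2}$$
In particular, if $X$ generates $B$ then $X\rtimes_rG$ generates $B\rtimes_rG$. This gives the map (1), whose kernel is a boundary ideal for $A\rtimes_rG$.

## 3. The test function

For $\Psi\in C_c(G^N)$ and $1\le k\le N$, let $I_k\Psi\in C_c(G^{N-1})$ be the integral of $\Psi$ over its $k$th variable. We regard $G^0$ as a point of mass one.

**Lemma 3.1.** *Let $U$ be a neighbourhood of $e$ in $G$, and let $M>0$. There are $N\ge1$ and $\Psi\in C_c(G^N)$ with $\Psi\ge0$ and $\|\Psi\|_2=1$ such that:*

(a) *if $\Psi(h_1,\dots,h_N)\neq0$, then $h_kh_{k-1}\cdots h_j\in U$ for all $1\le j\le k\le N$;*

(b) $\sum_{k=1}^N\|I_k\Psi\|_2^2>M$.

*Proof.* **A length function.** We may assume that $U$ is open. Choose $G'$ and $K$ by (F3). Replacing $G'$ by an open subgroup, we may assume that $G'/K$ is connected, of dimension $m\ge0$. Give $G'/K$ a left-invariant Riemannian metric. For $g\in G'$, let $\ell(g)$ be the distance from $gK$ to the identity. Then $\ell$ is continuous, $\ell(g^{-1})=\ell(g)$, and $\ell(gh)\le\ell(g)+\ell(h)$.

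The sets $\{\ell\le r\}$ are compact and decrease to $K$ as $r\to0$. After rescaling the metric, we have $\{\ell\le1\}\subseteq U$. There is a constant $\kappa\ge1$ such that $|\{\ell\le1\}|\le\kappa$ and

$$|\{\ell\le r\}|\ge r^m/\kappa\quad(0<r\le1),\qquad\quad \ell(c^{-1}tc)\le\kappa\,\ell(t)\quad(\ell(c)\le1,\ t\in G'). \tag{3}$$

The first estimate holds because Haar measure on $G'$ pushes forward to a multiple of Riemannian volume. The second holds because the adjoint representation is bounded on compact sets.

**Dyadic coordinates.** Fix $n\ge1$ and put $N=2^n-1$. For $1\le j\le N$, let $2^{\nu(j)}$ be the largest power of $2$ dividing $j$, and set
$$j'=j+2^{\nu(j)},\qquad \Lambda_j=\{j,j+1,\dots,j'-1\}\subseteq\{1,\dots,N\}.$$
These blocks have two properties.

(i) Each $k$ lies in at most $n$ blocks. Indeed, blocks of the same length are disjoint, and there are $n$ possible lengths.

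(ii) The sequence $j,j',j'',\dots$ reaches $N+1$ in at most $n$ steps, because $\nu$ strictly increases along it.

For $h\in G^N$ put
$$y_j(h)=h_{j'-1}\cdots h_{j+1}h_j.$$
Thus $y_j$ is $h_j$ multiplied on the left by a function of the later variables. Integrating in the order $h_1,h_2,\dots,h_N$ gives
$$\int_{G^N}\prod_jF_j(y_j(h))\,dh=\prod_j\int_GF_j\qquad(F_j\in C_c(G)). \tag{4}$$

Let $r=1/(2n)$. Define $\phi\in C_c(G)$ by $\phi=(r-\ell)_+$ on $G'$ and $\phi=0$ elsewhere. Put
$$\Psi(h)=\prod_{j=1}^N\phi(y_j(h)).$$
We normalize $\Psi$ at the end.

**Proof of (a).** Suppose $\Psi(h)\ne0$. Put $s_j=h_N\cdots h_j$ and $s_{N+1}=e$. Since $s_j=s_{j'}y_j$, property (ii) shows that $s_j\in G'$ and $\ell(s_j)\le nr=1/2$. Hence
$$\ell(h_k\cdots h_j)=\ell(s_{k+1}^{-1}s_j)\le1\qquad(j\le k). \tag{5}$$
This proves (a), and shows that $\Psi$ has compact support.

**Proof of (b).** Let $h^{k,t}$ be obtained from $h$ by replacing $h_k$ with $h_kt$. By left invariance,
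$$\|I_k\Psi\|_2^2=\int_G\int_{G^N}\Psi(h)\Psi(h^{k,t})\,dh\,dt. \tag{6}$$

Put $\beta=\kappa^{-2}(4n)^{-(m+2)}$. We have $\|\phi\|_1\le r\kappa$ and $\|\phi\|_2^2\ge(r/2)^{m+2}/\kappa$. Thus $\beta\|\phi\|_1\le r\|\phi\|_2^2$, and
$$\int\phi\,(\phi-\beta)_+\ \ge\ (1-r)\|\phi\|_2^2. \tag{7}$$

Suppose $\ell(t)\le\beta/\kappa$ and $\Psi(h)\neq0$. If $k\notin\Lambda_j$, then $y_j(h^{k,t})=y_j(h)$. If $k\in\Lambda_j$, then
$$y_j(h^{k,t})=y_j(h)\,c^{-1}tc,\qquad c=h_{k-1}\cdots h_j,$$
where $c=e$ if $k=j$. By (3) and (5), $\ell(c^{-1}tc)\le\beta$. Consequently
$$\Psi(h)\Psi(h^{k,t})\ \ge\prod_{j:\,k\notin\Lambda_j}\phi(y_j(h))^2\prod_{j:\,k\in\Lambda_j}\phi(y_j(h))\big(\phi(y_j(h))-\beta\big)_+ .$$
This also holds when $\Psi(h)=0$, since both sides then vanish. By (4), (7) and (i),
$$\int_{G^N}\Psi(h)\Psi(h^{k,t})\,dh\ \ge\ (1-r)^n\|\Psi\|_2^2\ \ge\ \tfrac12\|\Psi\|_2^2.$$
Now (6) and (3) give
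$$\sum_{k=1}^N\|I_k\Psi\|_2^2\ \ge\ \frac{2^n-1}{2\kappa}\Big(\frac\beta\kappa\Big)^m\|\Psi\|_2^2.$$
The constants $m$ and $\kappa$ do not depend on $n$, and $\beta$ decays only polynomially in $n$. So the coefficient exceeds $M$ for large $n$. Divide $\Psi$ by its norm. ∎

## 4. Boundary ideals and regular representations

**Theorem 4.1.** *Let $\alpha$ be an action of $G$ on a unital C\*-algebra $B$. Let $X$ be a closed invariant subspace that contains $1$ and generates $B$. Let $J\subseteq B\rtimes_rG$ be a boundary ideal for $X\rtimes_rG$. If $\rho:B\to B(H)$ has the UEP relative to $X$, then $\operatorname{Ind}\rho$ vanishes on $J$.*

Keep these hypotheses throughout the section, and put $S=X+X^*$. Call a covariant representation $(\tau,v)$ *admissible* if $\tau$ is unital and $\tau\rtimes v$ factors through $(B\rtimes_rG)/J$.

**Lemma 4.2.** *Let $\sigma$ be a unital representation of $B$ on $K$. There are an admissible $(\tau,v)$ on a Hilbert space $K'$ and an isometry $V:L^2(G,K)\to K'$ such that*
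$$v_gV=V\lambda_g,\qquad V^*\tau(a)V=\tilde\sigma(a)\qquad(g\in G,\ a\in S). \tag{8}$$
*Put $d(a)=\tau(a)V-V\tilde\sigma(a)$. For $a\in S$, $\zeta\in L^2(G,K)$ and $f\in C_c(G)$,*
$$\|\tau(a)V\zeta\|^2=\|d(a)\zeta\|^2+\|\tilde\sigma(a)\zeta\|^2, \tag{9}$$
$$\|d(a)\lambda(f)\zeta\|^2\le\|f^*\|_2^2\int_{\operatorname{supp}f^*}\|d(\alpha_g(a))\zeta\|^2\,dg. \tag{10}$$

*Proof.* Since $J$ is a boundary ideal, the map $x+J\mapsto\operatorname{Ind}\sigma(x)$ is well defined and completely contractive on the image of $X\rtimes_rG$. By (F2), there are an admissible $(\tau,v)$ and contractions $V,W$ with
$$W^*(\tau\rtimes v)(x)V=\operatorname{Ind}\sigma(x)\qquad(x\in C_c(G,X)).$$
Take $x=f(\cdot)a$ and let $f$ approximate the point mass at $g$. This gives
$$W^*\tau(a)v_gV=\tilde\sigma(a)\lambda_g\qquad(a\in X,\ g\in G).$$
In particular $W^*V=1$. Since $V$ and $W$ are contractions, $V=W$ is an isometry. Next, $V^*v_gV=\lambda_g$ is unitary, so $v_gV=V\lambda_g$. Taking $g=e$ and passing to adjoints completes the proof of (8).

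By (8), $V^*d(a)=0$, which gives (9). Covariance gives $d(a)\lambda_g=v_g\,d(\alpha_g^{-1}(a))$. Hence
$$\|d(a)\lambda(f)\zeta\|\le\int|f(g)|\,\|d(\alpha_g^{-1}(a))\zeta\|\,dg=\int|f^*(g)|\,\|d(\alpha_g(a))\zeta\|\,dg,$$
and (10) follows by Cauchy–Schwarz. ∎

*Proof of Theorem 4.1.*

**Step 1: a tower of dilations.** Put $\sigma_0=\rho$ and $K_0=H$. For $k\ge1$, apply Lemma 4.2 to $\sigma_{k-1}$. We obtain an admissible pair $(\sigma_k,v^{(k)})$ on $K_k$, an isometry $V_k:L^2(G,K_{k-1})\to K_k$, and a defect map $d_k$.

Define isometries $T_k:H\otimes L^2(G^k)\to K_k$ by
$$T_0=1,\qquad T_k=V_k(T_{k-1}\otimes1).$$
By (8), invariance of $S$, and induction, for $a\in S$ we have
$$\big(T_k^*\sigma_k(a)T_k\,\eta\big)(h_1,\dots,h_k)=\rho\big(\alpha_{h_k\cdots h_1}^{-1}(a)\big)\,\eta(h_1,\dots,h_k). \tag{11}$$

**Step 2: the total defect is bounded.** Fix a finite set $\mathcal F\subseteq S\times H\times C_c(G)$, a compact neighbourhood $U$ of $e$, and $\varepsilon>0$. Put
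$$C=1+\sum_{(a,\xi,f)\in\mathcal F}\|f^*\|_2^2\;|U\operatorname{supp}f^*|\;\|a\|^2\|\xi\|^2 .$$
Choose $N$ and $\Psi$ by Lemma 3.1, with $M=C/\varepsilon^2$.

For $0\le k\le N$ and $z=(h_{k+1},\dots,h_N)\in G^{N-k}$, write
$$\bar z=h_N\cdots h_{k+1},\qquad \Psi_z=\Psi(\,\cdot\,,z)\in C_c(G^k).$$
An empty product is $e$. For $k\ge1$ and $\xi\in H$, let
$$\zeta_{k,z}^\xi=(T_{k-1}\otimes1)(\xi\otimes\Psi_z)\in L^2(G,K_{k-1}).$$
Then $V_k\zeta^\xi_{k,z}=T_k(\xi\otimes\Psi_z)$ and $\zeta^\xi_{k,z}(t)=T_{k-1}(\xi\otimes\Psi_{(t,z)})$. The integrals below involve continuous functions on compact sets, so Fubini's theorem applies.

For $a\in S$ and $\xi\in H$, set
$$E_k=\int_{G^{N-k}}\big\|\sigma_k(\alpha_{\bar z}^{-1}(a))\,T_k(\xi\otimes\Psi_z)\big\|^2\,dz .$$
Since $\overline{(t,z)}=\bar z\,t$, equation (9) gives
$$E_k=E_{k-1}+\int_{G^{N-k}}\big\|d_k(\alpha_{\bar z}^{-1}(a))\,\zeta^\xi_{k,z}\big\|^2\,dz .$$
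Also $E_0\ge0$ and $E_N\le\|a\|^2\|\xi\|^2$. Therefore
$$\sum_{k=1}^N\int_{G^{N-k}}\big\|d_k(\alpha_{\bar z}^{-1}(a))\,\zeta^\xi_{k,z}\big\|^2\,dz\le\|a\|^2\|\xi\|^2. \tag{12}$$

Let $Q\subseteq G$ be compact. Replace $a$ by $\alpha_g(a)$ in (12), and integrate over $g\in UQ$. If $\Psi_z\ne0$, then $\bar z\in U$ by Lemma 3.1(a), so $\bar z^{-1}UQ\supseteq Q$. By left invariance,
$$\sum_{k=1}^N\int_{G^{N-k}}\int_Q\big\|d_k(\alpha_g(a))\,\zeta^\xi_{k,z}\big\|^2\,dg\,dz\le|UQ|\,\|a\|^2\|\xi\|^2 .$$
Take $Q=\operatorname{supp}f^*$, apply (10), and sum over $\mathcal F$. This yields
$$\sum_{k=1}^N\int_{G^{N-k}}\ \sum_{(a,\xi,f)\in\mathcal F}\big\|d_k(a)\lambda(f)\zeta^\xi_{k,z}\big\|^2\,dz\le C. \tag{13}$$

**Step 3: one dilation is almost trivial.** For $1\le k\le N$ and $z\in G^{N-k}$, put
$$\psi_{k,z}=\int_G\Psi(\,\cdot\,,t,z)\,dt\in C_c(G^{k-1}).$$
Lemma 3.1(b) says that $\sum_k\int\|\psi_{k,z}\|_2^2\,dz>C/\varepsilon^2$. Comparing with (13), we find $k$ and $z$ such that
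$$\sum_{(a,\xi,f)\in\mathcal F}\big\|d_k(a)\lambda(f)\zeta^\xi_{k,z}\big\|^2<\varepsilon^2\|\psi_{k,z}\|_2^2. \tag{14}$$
Fix these $k$ and $z$, and write $\psi=\psi_{k,z}$. By (14), $\psi\neq0$. Define an isometry
$$W:H\to K_{k-1},\qquad W\xi=T_{k-1}(\xi\otimes\psi)/\|\psi\|_2 .$$
Wherever $\psi$ is nonzero, $h_{k-1}\cdots h_1\in U$. So (11) gives
$$\|W^*\sigma_{k-1}(a)W-\rho(a)\|\le\sup_{g\in U}\|\alpha_g^{-1}(a)-a\|\qquad(a\in S). \tag{15}$$

We next compare $\lambda(f)\zeta^\xi_{k,z}$ with a multiple of $W\xi\otimes f$. Put
$$f_t(s)=\Delta(t)^{-1}f(st^{-1}),\qquad \omega_f(U)=\sup_{t\in U}\|f_t-f\|_2 .$$
Then $\omega_f(U)\to0$ as $U$ shrinks to $e$, and $\lambda(f)\eta=\int\eta(t)f_t\,dt$ for $\eta\in C_c(G)$. For each $h'\in G^{k-1}$, the function $\Psi_z(h',\cdot)$ is nonnegative, vanishes outside $U$, and has integral $\psi(h')$. Hence
$$\big\|\lambda(f)\Psi_z(h',\cdot)-\psi(h')f\big\|_2\le\omega_f(U)\,\psi(h').$$
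Squaring and integrating over $h'$ gives
$$\big\|\lambda(f)\zeta^\xi_{k,z}-\|\psi\|_2\,(W\xi\otimes f)\big\|\le\omega_f(U)\,\|\psi\|_2\,\|\xi\| .$$
Combine this with (14) and the bound $\|d_k(a)\|\le2\|a\|$, and divide by $\|\psi\|_2$. We obtain
$$\|d_k(a)(W\xi\otimes f)\|\le\varepsilon+2\|a\|\,\|\xi\|\,\omega_f(U)\qquad\big((a,\xi,f)\in\mathcal F\big). \tag{16}$$

**Step 4: passage to the limit.** Direct the triples $i=(\mathcal F,U,\varepsilon)$ by letting $\mathcal F$ increase and $U,\varepsilon$ decrease. For each $i$, Step 3 provides $k=k(i)$ and $W=W_i$. Write
$$\pi_i=\sigma_{k(i)-1},\qquad(\tau_i,u^i)=(\sigma_{k(i)},v^{(k(i))}),\qquad Z_i=V_{k(i)}(W_i\otimes1).$$
Each $Z_i$ is an isometry on $H\otimes L^2(G)$, and $u^i_gZ_i=Z_i\lambda_g$.

By (15), the unital completely positive maps $\varphi_i=W_i^*\pi_i(\cdot)W_i$ converge to $\rho$ on $S$. By the UEP, every point-weak\* cluster point of $(\varphi_i)$ equals $\rho$. By compactness, $\varphi_i\to\rho$ point-weak\* on $B$. Thus, for $b\in B$ and $\xi\in H$,
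$$\|\pi_i(b)W_i\xi-W_i\rho(b)\xi\|^2=\langle\varphi_i(b^*b)\xi,\xi\rangle-2\operatorname{Re}\langle\varphi_i(b)\xi,\rho(b)\xi\rangle+\|\rho(b)\xi\|^2\to0 .$$
The convergence is uniform for $b$ in a norm-compact set. Apply this to the sets $\{\alpha_s^{-1}(b):s\in\operatorname{supp}f\}$ and test on the vectors $\xi\otimes f$, which span a dense subspace. We get
$$\tilde\pi_i(b)(W_i\otimes1)-(W_i\otimes1)\tilde\rho(b)\to0\quad\text{strongly}. \tag{17}$$

Put $D_i(b)=\tau_i(b)Z_i-Z_i\tilde\rho(b)$, so that $\|D_i(b)\|\le2\|b\|$. For $a\in S$,
$$D_i(a)=d_{k(i)}(a)(W_i\otimes1)+V_{k(i)}\big(\tilde\pi_i(a)(W_i\otimes1)-(W_i\otimes1)\tilde\rho(a)\big).$$
This tends to $0$ strongly, by (16) and (17). Moreover,
$$D_i(bc)=\tau_i(b)D_i(c)+D_i(b)\tilde\rho(c).$$
So the elements $b$ with $D_i(b)\to0$ strongly form a closed subalgebra of $B$. It contains the selfadjoint generating set $S$, and therefore equals $B$.

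For $x=f(\cdot)b$ with $f\in C_c(G)$ and $b\in B$, we now have
$$(\tau_i\rtimes u^i)(x)Z_i-Z_i\operatorname{Ind}\rho(x)=D_i(b)\lambda(f)\to0\quad\text{strongly}.$$
By linearity and density, the left side tends to $0$ strongly for every $x\in B\rtimes_rG$. If $x\in J$, its first term vanishes by admissibility. Since the $Z_i$ are isometries, $\operatorname{Ind}\rho(x)=0$. ∎

## 5. Proof of Theorem A

For unital $A$, (F1) gives a faithful representation of $C^*_e(A)$ with the UEP, and Theorem 4.1 applies directly. In general we must first adjoin a unit. We do this by adapting Meyer's Möbius transformation argument [M].

Let $B=C^*_e(A)$. Let $B^+$ be $B$ with a new unit adjoined, and let $A^+=A+\mathbb C1$. The algebra $E=B^+\rtimes_rG$ contains $B\rtimes_rG$ as an ideal and $C^*_r(G)$ as a subalgebra. The character $B^+\to\mathbb C$ with kernel $B$ induces a \*-homomorphism $\chi:E\to C^*_r(G)$. It kills $B\rtimes_rG$ and is the identity on $C^*_r(G)$.

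**Lemma 5.1.** *If $J\subseteq B\rtimes_rG$ is a boundary ideal for $A\rtimes_rG$, then $J$ is a boundary ideal for $A^+\rtimes_rG$ in $E$.*

*Proof.* For $c$ in the open unit ball of a unital C\*-algebra, the map
$$\Theta_c(x)=(1-cc^*)^{-1/2}(x-c)(1-c^*x)^{-1}(1-c^*c)^{1/2}$$
is a bijection of the open unit ball with inverse $\Theta_{-c}$ [H]. The identity $b+c=c(1+c^*b)+(1-cc^*)b$ gives
$$\Theta_{-c}(b)=c+(1-cc^*)^{1/2}\,b\,(1+c^*b)^{-1}(1-c^*c)^{1/2}. \tag{18}$$

Let $q:M_n(E)\to M_n(E/J)$ be the quotient map, extended to unitizations. The closed algebra $\mathfrak A=M_n(A\rtimes_rG)$ is a bimodule over $M_n(C^*_r(G))$, and $q$ is isometric on $\mathfrak A$.

Let $x=a+c$ with $a\in\mathfrak A$ and $c\in M_n(C^*_r(G))$, and suppose $\|q(x)\|<1$. It suffices to show that $\|x\|<1$. Since $\chi$ kills $J$, we have $\|c\|=\|\chi(x)\|<1$.

Expanding the inverse as a geometric series shows that $\Theta_{q(c)}(q(x))\in q(\mathfrak A)$. So it equals $q(b)$ for some $b\in\mathfrak A$ with $\|b\|<1$. Put $x'=\Theta_{-c}(b)$. Then $\|x'\|<1$ and $q(x')=q(x)$. By (18), $x'-x\in\mathfrak A$. Since $q$ is injective on $\mathfrak A$, we get $x=x'$. ∎

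**Operator algebras.** Let $J$ be the kernel of (1). By (F1), choose a representation $\rho$ of $B^+$ that has the UEP relative to $A^+$ and is completely isometric on $A^+$. Its restriction to $B$ is faithful, because $B$ has no nonzero boundary ideal for $A$. Hence $\operatorname{Ind}\rho$ is faithful on $B\rtimes_rG$. By Lemma 5.1 and Theorem 4.1, it vanishes on $J$. So $J=0$.

**Operator spaces.** We use the following facts from [BL, §8.3]. The ternary envelope $T=T(X)$ is a ternary ring of operators (TRO) generated by $X$. Every TRO generated by a completely isometric copy of $X$ maps canonically onto it. Ternary morphisms extend to \*-homomorphisms of linking algebras, where the linking algebra of $T$ is
$$L=\begin{pmatrix}[TT^*]&T\\T^*&[T^*T]\end{pmatrix}.$$
Every nonzero ideal of $L$ meets $T$ nontrivially.

It follows that the action on $X$ extends to $L$. Regard $X$, in the upper right corner, as an operator algebra with zero product. It generates $L$. A boundary ideal of $L$ meets $T$ trivially, by the universal property of $T$, and so is zero. Thus $L$ is the C\*-envelope of this operator algebra.

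By (2), $T\rtimes_rG$ is a TRO generated by $X\rtimes_rG$, with linking algebra $L\rtimes_rG$. The canonical surjection $T\rtimes_rG\to T(X\rtimes_rG)$ extends to a \*-homomorphism on $L\rtimes_rG$ that is completely isometric on $X\rtimes_rG$. By the operator algebra case, it is injective. ∎

## 6. Coactions: proof of Theorem B

We deduce Theorem B from Theorem A by duality, following the strategy of [BBD] for discrete groups.

Write $R=C^*_r(G)$ and $\mathcal K=\mathcal K(L^2(G))$. Let $\lambda'$ be the right regular representation, and let $\mathrm A(G)=VN(G)_*$ be the Fourier algebra. Define a unitary $w$ on $L^2(G\times G)$ by $(w\xi)(s,t)=\xi(s,s^{-1}t)$. The comultiplication
$$\delta_G(x)=w(x\otimes1)w^*$$
on $VN(G)$ sends $\lambda_g$ to $\lambda_g\otimes\lambda_g$.

Let $B=C^*_e(A)$ act faithfully and nondegenerately on $H$. A *reduced coaction* on $A$ is a completely isometric homomorphism $\delta:A\to M(B\otimes R)$ such that:

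**(C1)** $[\delta(A)(1\otimes R)]=A\otimes R=[(1\otimes R)\delta(A)]$.

**(C2)** The slices $\delta_\varphi=(\mathrm{id}\otimes\varphi)\delta$ satisfy $\delta_\varphi\delta_\psi=\delta_{\varphi\psi}$ for $\varphi,\psi\in\mathrm A(G)$.

By (C1) the slices map $A$ into $A$, and (C2) is the coaction identity. For C\*-algebras this is the usual notion of a nondegenerate reduced coaction.

The crossed product is $A\rtimes_\delta G=[\delta(A)(1\otimes C_0(G))]$, with dual action $\operatorname{Ad}(1\otimes\lambda'_g)$. We use the following theorem.

**Katayama duality** [Ka]. *For a reduced coaction $\gamma$ on a C\*-algebra $D$, the inclusion $D\rtimes_\gamma G\subseteq M(D\otimes\mathcal K)$ and the representation $1\otimes\lambda'$ integrate to an isomorphism*
$$\Phi:(D\rtimes_\gamma G)\rtimes_rG\to D\otimes\mathcal K.$$

**Step 1: a C\*-algebra carrying the coaction.** Put $A_1=\delta(A)$ and $D=C^*(A_1)\subseteq M(B\otimes R)$. Let $q:D\to B$ be the canonical surjection, so that $q\circ\delta=\mathrm{id}_A$. Define
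$$\gamma(d)=(\mathrm{id}\otimes\delta_G)(d)=w_{23}(d\otimes1)w_{23}^*\qquad(d\in D).$$
Slicing the last two legs and using (C2) gives
$$\gamma(\delta(a))(1\otimes1\otimes r)=(\delta\otimes\mathrm{id})\big(\delta(a)(1\otimes r)\big)\qquad(a\in A,\ r\in R), \tag{19}$$
and similarly with $r$ on the left. Thus $(A_1,\gamma)$ satisfies (C1).

Taking adjoints and products in these identities and in (C1) gives
$$[\gamma(D)(1\otimes R)]=D\otimes R,\qquad[D(1\otimes R)]=B\otimes R.$$
So $D$ acts nondegenerately on $H\otimes L^2(G)$, and $\gamma$ is a reduced coaction on $D$, with coassociativity inherited from $\delta_G$. We also have
$$(q\otimes\mathrm{id})\gamma(d)=d\qquad(d\in D), \tag{20}$$
since (19) gives this on the generators.

Next we check that $A_1\rtimes_\gamma G$ is an algebra. Treating $D$ as the first leg, the coaction identity reads
$$w_{23}\,\gamma(d)_{12}=(\gamma\otimes\mathrm{id})(\gamma(d))\,w_{23}.$$
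Multiply on the left by $1\otimes1\otimes r$ and slice the third leg by $\varphi$. Then take closed spans over $d\in A_1$, $r\in R$ and $\varphi\in\mathrm A(G)$. The functions $s\mapsto\varphi(r\lambda_s)$ span a dense subspace of $C_0(G)$, so (C1) gives
$$[(1\otimes C_0(G))\gamma(A_1)]=[\gamma(A_1)(1\otimes C_0(G))].$$
Hence $A_1\rtimes_\gamma G$ is an operator algebra that generates $D\rtimes_\gamma G$. It is invariant under the dual action.

**Step 2: applying Theorem A.** Let
$$p:D\rtimes_\gamma G\to E:=C^*_e(A_1\rtimes_\gamma G)$$
be the canonical map. It is equivariant for the dual action. By Theorem A, $\ker(p\rtimes_rG)$ is the largest boundary ideal for $(A_1\rtimes_\gamma G)\rtimes_rG$. The isomorphism $\Phi$ carries this algebra onto
$$[\gamma(A_1)(1\otimes\mathcal K)]=A_1\otimes\mathcal K.$$

Every ideal of $D\otimes\mathcal K$ has the form $I\otimes\mathcal K$. It is a boundary ideal for $A_1\otimes\mathcal K$ exactly when $I$ is one for $A_1$. Hence
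$$\Phi\big(\ker(p\rtimes_rG)\big)=(\ker q)\otimes\mathcal K. \tag{21}$$
So there is an isomorphism $\Phi':E\rtimes_rG\to B\otimes\mathcal K$ with $\Phi'\circ(p\rtimes_rG)=(q\otimes\mathrm{id})\circ\Phi$. Extending to multiplier algebras, we see that the representation
$$\pi=(q\otimes\mathrm{id})|_{D\rtimes_\gamma G}$$
on $H\otimes L^2(G)$ factors through $p$. Therefore $\operatorname{Ind}\pi$ factors through $p\rtimes_rG$.

**Step 3: $\operatorname{Ind}\pi$ is faithful.** The algebra $D\otimes\mathcal K$ acts on $H\otimes L^2(G)\otimes L^2(G)$. Let $\Sigma$ flip the last two legs, and put $\theta=\operatorname{Ad}(w_{23}^*\Sigma)$. Since $\delta_G$ is cocommutative, $\Sigma$ commutes with $\gamma(D)$. Direct calculation gives
$$\theta(\gamma(d))=d\otimes1,\qquad\theta(1\otimes1\otimes f)=1\otimes f\otimes1,\qquad\theta(1\otimes1\otimes\lambda'_g)=1\otimes\lambda'_g\otimes\lambda_g$$
for $d\in D$, $f\in C_0(G)$ and $g\in G$.

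By (20), the faithful representation $\theta\circ\Phi$ is therefore the integrated form of $(\pi\otimes1,\ (1\otimes\lambda')\otimes\lambda)$. By Fell's absorption principle, it is unitarily equivalent to $\operatorname{Ind}\pi$.

Steps 2 and 3 show that $p\rtimes_rG$ is injective. So $p$ is injective, and by (21) so is $q$. By (20), the map $\delta_e=q^{-1}:B\to D\subseteq M(B\otimes R)$ is the reduced coaction obtained by transporting $\gamma$ along $q$. It extends $\delta$. Injectivity of $p$ now says that $B\rtimes_{\delta_e}G$ is the C\*-envelope of $A\rtimes_\delta G$. ∎

## 7. Full crossed products: proof of Theorem C

The full crossed product $A\rtimes G$ is the closure of $C_c(G,A)$ in $C^*_{\max}(A)\rtimes G$ [KR1]. Here $C^*_{\max}(A)$ is the universal C\*-algebra for completely contractive homomorphisms of $A$.

If $G$ is amenable, full and reduced C\*-crossed products agree. Then $A\rtimes G=A\rtimes_rG$, and Theorem A applies.

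For the converse we use an invariant mean argument like that in [BEW]. Let $Y$ be the C\*-algebra of bounded continuous functions on $G$ whose left translates depend norm-continuously on the group element. Let $G$ act by left translation on
$$A=\left\{\begin{pmatrix}\mu&y\\0&\mu\end{pmatrix}:\mu\in\mathbb C,\ y\in Y\right\}\subseteq M_2(Y).$$
This unital algebra generates $M_2(Y)$ and meets every nonzero ideal nontrivially. So $C^*_e(A)=M_2(Y)$.

The diagonal entry $\mu$ is an invariant character of $A$, and it extends to an invariant character of $C^*_{\max}(A)$. Pairing it with the trivial representation of $G$ gives
$$\Big|\int f\Big|\le\|f(\cdot)1\|_{A\rtimes G}\qquad(f\in C_c(G)).$$

Suppose the isomorphism in Theorem C holds for $A$. Then the same inequality holds for the norm of $M_2(Y)\rtimes G$. So $f\mapsto\int f$ is a character of the closure of $C_c(G)1$ in $M_2(Y)\rtimes G$. Extend it to a state of $M_2(Y)\rtimes G$, with GNS representation $\pi\rtimes u$ and cyclic unit vector $\xi$. Then
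$$\int f(g)\langle u_g\xi,\xi\rangle\,dg=\int f\qquad(f\in C_c(G)),$$
so $u_g\xi=\xi$ for all $g$. Hence $y\mapsto\langle\pi(y1_2)\xi,\xi\rangle$ is a left-invariant mean on $Y$, and $G$ is amenable. ∎
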